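\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Convention}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\mm}{/\!/}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\Ext}{Ext}
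\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\title[Ring spectra with cohomology $\A\mm B$]{Topological modular forms and the ring spectra with cohomology $\A\mm B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
The mod $2$ cohomology of $\tmf$ is the quotient $\A\mm\A(2)$ of the Steenrod algebra by a finite sub-Hopf algebra. We determine, at every prime, all finite sub-Hopf algebras $B$ for which $\A\mm B$ is the cohomology of a homotopy associative ring spectrum. They are the exterior algebras on Milnor primitives together with, at the prime $2$, the algebras $\A(1)$ and $\A(2)$. It follows that the $\PP_2^1$ Margolis homology of $\tmf$ is the only nonzero $\PP_t^s$ Margolis homology with $s>0$ that such a ring spectrum can have. The proof converts $B$ into a finite subgroup of a Morava stabilizer group. The same method restricts $B$ when the spectrum has no multiplication.
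\end{abstract}

\maketitle
\tableofcontents

\begin{conv*}
We fix a prime $p$. Homology has coefficients in $\Fp$, and $\A$ is the mod $p$ Steenrod algebra. A ring spectrum is unital and associative up to homotopy; no commutativity is assumed.
\end{conv*}

\section{Introduction}\label{sec:intro}

The connective spectra $\ko$ and $\tmf$ owe much of their usefulness to the shape of their mod $2$ cohomology \cite{Stong}, \cite{HM}, \cite{Mathew}:
\[
H^*(\ko)\cong \A\mm\A(1), \qquad H^*(\tmf)\cong\A\mm\A(2).
\]
Here $\A\mm B=\A\otimes_B\Fp$ for a sub-Hopf algebra $B\subset \A$, and $\A(n)$ is generated by $\mathrm{Sq}^1,\dots,\mathrm{Sq}^{2^n}$. Suppose that $R$ is a ring spectrum with $H^*(R)\cong\A\mm B$ and that $B$ is finite. Then the Adams spectral sequence for $R_*X$ begins with $\Ext_B(H^*(X),\Fp)$, so every term of the $R$-based resolution of the sphere is governed by a module over a finite algebra. This is the starting point of both the $\mathit{bo}$-resolution \cite{Mah81}, \cite{LM} and the $\tmf$-resolution \cite{BBC}.

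At $p=2$, such modules are studied through Margolis homology \cite{Margolis}. Let $\PP_t^s\in\A$ be the Milnor basis element dual to $\xi_t^{2^s}$, and let $\Q_{t-1}=\PP_t^0$. For $s<t$ the element $\PP_t^s$ squares to zero, and we write $\MM(X,\PP_t^s)$ for the homology of $H^*(X)$ with respect to it. The algebra $\A(2)$ is the first $\A(n)$ which contains a non-primitive differential of this kind, namely $\PP_2^1$. Bhattacharya, Bobkova and Thomas \cite{BBT} computed $\MM(\tmf^{\wedge r},\PP_2^1)$ as a step towards the $\tmf$-resolution. One would like to know which ring spectra come after $\ko$ and $\tmf$.

\begin{defn}
A sub-Hopf algebra $B\subset\A$ is \emph{realizable} if there is a bounded below spectrum $X$ with $H^*(X)\cong\A\mm B$ as $\A$-modules. It is \emph{multiplicatively realizable} if $X$ can be chosen to be a ring spectrum.
\end{defn}

\begin{notn}
For a finite set $J$ of nonnegative integers, $E(J)$ denotes the exterior algebra on the Milnor primitives $\Q_j$ with $j\in J$. We abbreviate $E(\{0,\dots,n\})$ to $E(n)$.
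\end{notn}

Baas and Madsen \cite{BM} realized the algebras $E(J)$ by quotients of complex cobordism. In the other direction, Adams' solution of the Hopf invariant one problem \cite{Adams} implies that $\A(n)$ is not realizable for $n\geq 3$. Isaksen \cite{Isaksen} used an Adams differential in $\tmf$ to obstruct the realization of the algebra generated by $\A(2)$ and $\Q_3$. Each of these arguments rests on one particular differential, and there are many finite sub-Hopf algebras about which they say nothing.

In this paper we settle the question for ring spectra. Our main result, Theorem~\ref{thm:main}, says that \emph{a finite sub-Hopf algebra $B\subset\A$ is multiplicatively realizable if and only if}
\[
B=E(J)\ \text{ for some $J$,}\qquad\text{or}\qquad p=2\ \text{ and }\ B\in\{\A(1),\A(2)\}.
\]

The key tool is the \emph{degree filtration} of Definition~\ref{defn:degree}. Let $\Q_n$ be the last Milnor primitive in $B$. From a ring spectrum realizing $B$ we obtain a filtered algebra on which the Morava stabilizer group $\bS_n$ acts. We show that it is the algebra of functions on a coset space of a finite subgroup $H\subset \bS_n$, and that the even part of the dual of $B$ is the associated graded of the algebra of functions on $H$. The grading forces a root of unity of order $p^n-1$ to normalize $H$. This leaves the trivial group, the group $\{\pm1\}$ at $p=2$, and the quaternion group at $p=n=2$. The group $\{\pm 1\}$ exists at every height. We exclude it for $n\geq2$ by passing to height $n-1$, where the resulting module would have both finite and infinite injective dimension.

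The link between $\A(2)$ and the quaternion group is well known; see \cite{HM} and \cite{BE}. What we prove is that every multiplicative realization gives rise to such a link. Finite subgroups of stabilizer groups were classified by Hewett \cite{Hewett}, and Nave \cite{Nave} used them in a different way to prove the non-existence of Smith--Toda complexes.

\subsection*{Motivation I - Analogues of $\tmf$ at higher heights}
The periodic higher real $K$-theories $E_n^{hG}$ exist at all heights. It is natural to hope for connective versions which are as convenient for the Adams spectral sequence as $\ko$ and $\tmf$. If $B=E(J)$, then $\Ext_B(\Fp,\Fp)$ is concentrated in even stems. The unit of the $p$-completed realization then factors through $MU$, and it detects nothing in the positive stable stems. So Theorem~\ref{thm:main} shows that there is no further example: a ring spectrum with cohomology $\A\mm B$, $B$ finite, whose $p$-completion detects an element of positive stem has the cohomology of $\ko$ or of $\tmf$.

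\subsection*{Motivation II - $\PP_t^s$ Margolis homology}
The authors of \cite{BBT} propose their method as a model for other $\PP_t^1$ calculations. We show in Corollary~\ref{cor:margolis} that, among ring spectra with cohomology $\A\mm B$ and $B$ finite, their calculation is already the complete answer. All other $\PP_t^s$ Margolis homology groups with $s>0$ vanish.

\subsection*{Motivation III - Realization of cyclic modules}
Mahowald and Rezk \cite{MR} studied spectra whose cohomology is finitely presented over $\A$. Theorem~\ref{thm:main} lists all cyclic, finitely presented $\A$-modules which are the cohomology of a ring spectrum (see Remark~\ref{rem:cyclic}). Without a multiplication there are more examples, such as $\tmf\wedge C\nu$, and we do not obtain a complete list. We do prove necessary conditions in Theorem~\ref{thm:plain}. At $p=2$, for instance, a realizable $B$ which properly contains $E(n)$ and contains no later Milnor primitive must contain $\PP_n^1$.

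\subsection*{Organization of the paper}
In Section~\ref{sec:degree} we describe the $BP$-homology of a spectrum realizing $B$, and we introduce the degree filtration and its spectral sequence \eqref{eq:DSS}.

In Section~\ref{sec:subgroup} we construct and identify the subgroup $H$, exclude the remaining cases, and prove Theorem~\ref{thm:main}.

In Section~\ref{sec:misc} we treat Margolis homology and spectra without a multiplication.

\section{Sub-Hopf algebras and the degree spectral sequence}\label{sec:degree}

We use generators $t_i$ ($i\geq1$) and $\tau_j$ ($j\geq 0$) of the dual Steenrod algebra $\A_*$, with $|t_i|=2p^i-2$ and $|\tau_j|=2p^j-1$. For odd $p$ they are the conjugates of Milnor's generators \cite{Milnor}. For $p=2$ we put $t_i=\zeta_i^2$ and $\tau_j=\zeta_{j+1}$, where $\zeta_i$ is the conjugate of $\xi_i$. At every prime, with $t_0=1$,
\begin{equation}\label{eq:coprod}
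\Delta(t_m)=\sum_{i+j=m}t_i\otimes t_j^{p^i},\qquad
\Delta(\tau_m)=1\otimes\tau_m+\sum_{i+j=m}\tau_i\otimes t_j^{p^i}.
\end{equation}
The sub-Hopf algebra $\cP=\Fp[t_1,t_2,\dots]$ is $H_*(BP)$. We write $\bar t_i$ for the conjugate of $t_i$.

Let $B\subset\A$ be a finite sub-Hopf algebra. By the theorem of Adams and Margolis \cite{AM}, its dual has the form
\[
B_*=\A_*/(t_i^{p^{f_i}},\ \tau_j : i\geq 1,\ j\notin J),
\]
where $J$ is a finite set and almost all of the integers $f_i\geq0$ are zero. At $p=2$ we have $t_i=\tau_{i-1}^2$, and we take $f_i=0$ when $i-1\notin J$.

\begin{defn}
The \emph{even part} of $B_*$ is the image of $\cP$ in $B_*$,
\[
\Gamma=\cP/(t_1^{p^{f_1}},t_2^{p^{f_2}},\dots).
\]
If $J$ is not empty, the \emph{height} of $B$ is $n=\max J$.
\end{defn}

There is an extension of Hopf algebras
\begin{equation}\label{eq:ext}
\Gamma\longrightarrow B_*\longrightarrow\Lambda(\tau_j:j\in J),
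\end{equation}
and $B=E(J)$ exactly when $\Gamma=\Fp$.

\begin{lem}\label{lem:profile}
If $B$ has height $n$, then $f_i\leq n$ for all $i$. In particular, $\Gamma=\Fp$ if $n=0$.
\end{lem}

\begin{proof}
Since $\tau_{n+i}=0$ in $B_*$, formula \eqref{eq:coprod} gives $\sum_{j\in J}\tau_j\otimes t_{n+i-j}^{p^j}=0$. The $\tau_j$ with $j\in J$ are linearly independent, so $t_i^{p^n}=0$ in $B_*$.
\end{proof}

Consider the left $\cP$-comodule algebra
\[
\cT=\cP\cotens_\Gamma\Fp\subset\cP .
\]
By Milnor--Moore \cite{MM}, $\cP$ is injective as a $\Gamma$-comodule and free as a $\cT$-module, and $\cP\otimes_\cT\Fp=\Gamma$. Suppose that $k\geq 1$ and $f_i\leq k$ for all $i$, and put $q=p^k$. Then $\cT$ contains the sub-Hopf algebra $\Fp[t_1^q,t_2^q,\dots]=\Fp[\bar t_1^{\,q},\bar t_2^{\,q},\dots]$. It is free over this subalgebra, being a direct summand of $\cP$. Put
\[
\cP_k=\cP/(t_1^q,t_2^q,\dots),\qquad \cT_k=\cT/(t_1^q,t_2^q,\dots).
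\]
By base change, $\cP_k$ is free over $\cT_k$ and $\cP_k\otimes_{\cT_k}\Fp=\Gamma$. A comparison of Poincar\'e series then gives
\begin{equation}\label{eq:Tk}
\cT_k=\cP_k\cotens_\Gamma\Fp .
\end{equation}

\begin{notn}
Let $X$ be a spectrum realizing $B$. We replace $X$ by its $p$-completion, which preserves its homology and any ring structure. We put $M=BP_*(X)$ and write $F^sM$ for its Adams filtration. As usual, $v_0=p$ and $I_m=(v_0,\dots,v_{m-1})\subset BP_*$.
\end{notn}

Each $M_d$ is a finitely generated $\mathbb{Z}_p$-module on which the Adams filtration defines the $p$-adic topology. Hence the induced filtration on any quotient module of $M$ is Hausdorff. If $X$ is a ring spectrum, then the generator $X\to H\Fp$ which restricts to $1$ on the unit is a ring map, because $H^0(X\wedge X)=\Fp$. In that case $H_*(X)=\A_*\cotens_{B_*}\Fp$ as an algebra, and $M$ is an associative $BP_*BP$-comodule algebra in which $BP_*$ is central.

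The cohomology of $\Lambda(\tau_j:j\in J)$ is a polynomial algebra on classes $a_j=[\tau_j]$ of filtration $1$ and stem $2p^j-2$. It is a $\Gamma$-comodule algebra. For degree reasons the ideals $(a_j:j<m)$ are subcomodules, so we may define
\[
\cG_m=\cP\cotens_\Gamma\Fp[a_j:j\in J,\ j\geq m].
\]

\begin{lem}\label{lem:BP}
The module $M$ is concentrated in even degrees, and its associated graded is $\cG_0$. Up to a unit in $\Fp$, the element $v_m$ acts on $\cG_0$ as multiplication by
\begin{equation}\label{eq:vm}
\sum_{j\in J,\ j\leq m}\bar t_{m-j}^{\,p^j}\,a_j .
\end{equation}
The projection $M\to M/F^1M=\cT$ is compatible with the coactions of $BP_*BP$ and $\cP$. If $X$ is a ring spectrum, these identifications are multiplicative.
\end{lem}

\begin{proof}
By change of rings, the Adams $E_2$ page of $BP\wedge X$ is $\Ext_{B_*}(\Fp,\cP)$. The Cartan--Eilenberg spectral sequence of \eqref{eq:ext} computes it from
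\[
\Ext_\Gamma(\Fp,\ \Fp[a_j:j\in J]\otimes\cP).
\]
Since $\cP$ is injective over $\Gamma$, only the primitives contribute. Thus restriction to $\Lambda(\tau_j:j\in J)$ identifies the $E_2$ page with the ring of $\Gamma$-primitives in $\Fp[a_j:j\in J]\otimes\cP$. Conjugation on $\cP$ carries this ring to $\cG_0$. It lies in even stems, so the Adams spectral sequence collapses.

In the Adams spectral sequence of $BP$, the element $v_m$ is detected, up to a unit, by the cobar cocycle $\sum_{j\leq m}[\tau_j]\,t_{m-j}^{p^j}$. This gives \eqref{eq:vm}. Finally, the projection to filtration zero is the map of comodules $BP_*(X)\to BP_*(H\Fp)=\cP$ induced by $X\to H\Fp$.
\end{proof}

The units in Lemma~\ref{lem:BP} play no role, and we suppress them.

\begin{lem}\label{lem:modI}
Let $B$ have height $n$. Suppose that $X$ is a ring spectrum or that $J=\{0,\dots,n\}$. Then for $m\leq n$ the associated graded of $M/I_mM$ is $\cG_m$.
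\end{lem}

\begin{proof}
We use induction on $m$. Assume the claim for some $m<n$.

If $m\in J$, then $v_m$ acts on $\cG_m$ as $a_m$. Since $\cP\cotens_\Gamma-$ is exact, this action is injective with cokernel $\cG_{m+1}$. The claim for $m+1$ follows.

If $m\notin J$, then $X$ is a ring spectrum and $\cG_m=\cG_{m+1}$. This algebra has no elements of positive filtration in the stem of $v_m$. Hence $v_m\cdot 1=0$ in the ring $M/I_mM$, and $M/I_{m+1}M=M/I_mM$.
\end{proof}

We next recall the Morava stabilizer group; see \cite[\S\S6.1, 6.2]{Ravenel}. Fix $k\geq1$, put $q=p^k$, and let $\FF$ be an algebraic closure of $\Fp$. Let $D$ be the central division algebra over $\mathbb{Q}_p$ of invariant $1/k$. Let $\cO$ be its maximal order and $\Pi$ a uniformizer with $\Pi^k=p$. The group $\bS_k=1+\Pi\cO$ is a pro-$p$ group, and $\cO^\times=\bS_k\rtimes\FF_q^\times$.

Make $\FF$ a $BP_*$-algebra by sending $v_k$ to $1$ and every other $v_i$ to $0$. Then
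\[
\Sigma_k=\FF\otimes_{BP_*}BP_*BP\otimes_{BP_*}\FF=\FF[t_1,t_2,\dots]/(t_i^q-t_i)
\]
is the Hopf algebra $C(\bS_k,\FF)$ of locally constant functions on $\bS_k$. We need two properties of this identification.
\begin{enumerate}
\item[(S1)] An element $g$ lies in $1+\Pi^j\cO$ if and only if $t_i(g)=0$ for $0<i<j$. The function $t_1$ is a homomorphism.
\item[(S2)] The automorphisms $t_i\mapsto\omega^{p^i-1}t_i$, for $\omega\in\FF_q^\times$, are those induced by the conjugation action of $\FF_q^\times$ on $\bS_k$.
\end{enumerate}
The vector space
\[
W_k=\FF\otimes_{BP_*}M
\]
is a $\Sigma_k$-comodule, that is, a discrete $\bS_k$-module. We denote the coaction by $\psi$ and the action by $w\cdot g=(\mathrm{ev}_g\otimes 1)\psi(w)$. Let $\omega\in\FF_q^\times$ act by $\omega^d$ on the image of $M_{2d}$. This is well defined because $|v_k|=2(q-1)$. By (S2) it extends the action of $\bS_k$ to an action of $\cO^\times$. If $X$ is a ring spectrum, then $W_k$ is an associative algebra and $\cO^\times$ acts by algebra automorphisms.

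\begin{defn}\label{defn:degree}
The \emph{degree filtration} on $W_k$ is the increasing filtration in which $G_dW_k$ is spanned by the images of the $M_e$ with $e\leq d$. Similarly, $G_d\Sigma_k$ is spanned by the monomials of degree at most $d$.

More generally, a \emph{filtered $\bS_k$-module} is a $\Sigma_k$-comodule $N$ with an exhaustive increasing filtration such that $G_{-1}N=0$ and
\[
\psi(G_dN)\subset\sum_{e}G_e\Sigma_k\otimes G_{d-e}N .
\]
\end{defn}

From now on $\gr$ refers to the degree filtration, and the \emph{symbol} of a nonzero element is its leading term in $\gr$. Note that $W_k$ is a filtered $\bS_k$-module and that $\gr\Sigma_k=\FF\otimes\cP_k$. For any filtered module $N$, the filtration of the cobar complex gives the \emph{degree spectral sequence}
\begin{equation}\label{eq:DSS}
E_1^{s,d}=\Ext^{s,d}_{\cP_k}(\Fp,\gr N)\ \Longrightarrow\ H^s(\bS_k;N).
\end{equation}
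It converges because the filtration is exhaustive and bounded below. Its differentials raise $s$ by one and strictly lower the internal degree $d$.

\begin{prop}\label{prop:grW}
Let $B$ have height $n\geq1$. Suppose that $X$ is a ring spectrum or that $J=\{0,\dots,n\}$. Then
\[
\gr W_n\cong\FF\otimes\cT_n
\]
as $\cP_n$-comodules, and as algebras if $X$ is a ring spectrum.
\end{prop}

\begin{proof}
Put $q=p^n$ and $L_0=M/I_nM$. By Lemma~\ref{lem:modI}, the Adams associated graded of $L_0$ is $\cT[a_n]$, and $v_n$ acts on it as $a_n$. So $L_0$ is free over $\Fp[v_n]$, we have $F^1L_0=v_nL_0$, and $L_0/v_nL_0=\cT$.

For $i\geq 1$, the element $v_{n+i}$ raises the Adams filtration. It therefore acts on $L_0$ as $v_nu_i$ for a unique $BP_*$-linear operator $u_i$, and these operators commute. By \eqref{eq:vm}, $u_i$ induces multiplication by $\bar t_i^{\,q}$ on $\cT$. By Lemma~\ref{lem:profile} and the discussion after it, the $\bar t_i^{\,q}$ form a regular sequence in $\cT$.

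Put $L_i=L_{i-1}/u_iL_{i-1}$. If $v_n$ is injective on $L_{i-1}$, then it is injective on $L_i$. Indeed, an equation $v_nx=u_iy$ in $L_{i-1}$ forces $y\in v_nL_{i-1}$ by regularity, and then $x\in u_iL_{i-1}$. The $L_i$ stabilize in each degree to a free $\Fp[v_n]$-module $L$ with $L/v_nL=\cT_n$, and
\[
W_n=\FF\otimes L/(v_n-1)L .
\]
A homogeneous $\Fp[v_n]$-basis of $L$ gives a basis of $W_n$, and the basis elements of degree at most $d$ span $G_dW_n$. Hence $\gr W_n=\FF\otimes\cT_n$. Under this isomorphism, the class in $\gr_d W_n$ of an element of $M_d$ is its image under $M\to\cT\to\cT_n$. The statements about coactions and products now follow from Lemma~\ref{lem:BP}.
\end{proof}

\section{The stabilizer subgroup}\label{sec:subgroup}

In this section $X$ is a ring spectrum realizing $B$. Until Proposition~\ref{prop:empty} we assume that $B$ has height $n\geq1$.

The symbol of an $\bS_n$-invariant element of $W_n$ is a primitive of the comodule $\FF\otimes\cT_n\subset\FF\otimes\cP_n$, and so it has degree zero. Thus the only invariants of $W_n$ are the scalars. This already makes $W_n$ commutative.

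\begin{lem}\label{lem:character}
Let a pro-$p$ group $K$ act continuously on a discrete associative $\FF$-algebra $W$, and suppose that $W^K=\FF$. Then $W$ is commutative and admits an algebra homomorphism $W\to\FF$.
\end{lem}

\begin{proof}
Every nonzero $K$-stable subspace of $W$ has a nonzero invariant, and therefore contains $1$. Let $U$ be an open normal subgroup of $K$. The algebra $W^U$ is a module over the finite $p$-group $K/U$ with one-dimensional invariants. It therefore embeds in $\FF[K/U]$ as a module and is finite dimensional. Its radical is $K$-stable and does not contain $1$. So the radical is zero, and $W^U$ is a product of matrix algebras.

Consider one factor $\mathrm{Mat}_d(\FF)$. Its stabilizer acts on it through a finite $p$-subgroup of $\mathrm{PGL}_d(\FF)$, which lies in $\mathrm{PGL}_d(\FF_{p^e})$ for some $e$. The number of points of $\mathbb{P}^{d-1}(\FF_{p^e})$ is prime to $p$, so this subgroup fixes a line. The matrices with image in that line form a right ideal $\mathfrak r$ which the stabilizer preserves. The sum of the $K$-translates of $\mathfrak r$ is a $K$-stable right ideal of $W^U$. It contains $1$, and it meets our factor in $\mathfrak r$. Hence $d=1$.

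So $W$ is a filtered union of finite products of copies of $\FF$. It is commutative, and all its residue fields are $\FF$.
\end{proof}

\begin{defn}
Choose an algebra homomorphism $\varepsilon\colon W_n\to\FF$. The \emph{stabilizer subgroup} $H\subset\bS_n$ is the stabilizer of $\varepsilon$.
\end{defn}

We give $C(H,\FF)$ the quotient of the degree filtration on $\Sigma_n$.

\begin{prop}\label{prop:H}
The group $\bS_n$ acts transitively on the algebra homomorphisms $W_n\to\FF$. The subgroup $H$ is finite, and
\[
\gr C(H,\FF)=\FF\otimes\Gamma
\]
as quotients of $\FF\otimes\cP_n$.
\end{prop}

\begin{proof}
Consider the filtered algebra homomorphism
\[
\iota=(1\otimes\varepsilon)\psi\colon W_n\longrightarrow\Sigma_n,\qquad \iota(w)(g)=\varepsilon(w\cdot g).
\]
Regard $\FF$ as concentrated in filtration zero. Then $\gr\varepsilon$ is the augmentation of $\FF\otimes\cT_n$. By Proposition~\ref{prop:grW}, $\gr\iota$ is therefore the inclusion $\FF\otimes\cT_n\subset\FF\otimes\cP_n$.

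Choose a homogeneous basis of $\cP_n$ over $\cT_n$, and lift it to $\Sigma_n$. By induction on the filtration, the lifts form a basis of $\Sigma_n$ over $W_n$. So $\Sigma_n$ is free over $W_n$ of rank $\dim\Gamma$.

Let $\varepsilon'\colon W_n\to\FF$ be any algebra homomorphism. Every quotient ring of $C(\bS_n,\FF)$ is the ring of locally constant functions on a closed subset. For the quotient $\Sigma_n\otimes_{W_n,\varepsilon'}\FF$, this subset is
\[
\{g\in \bS_n:\varepsilon(w\cdot g)=\varepsilon'(w)\text{ for all }w\}.
\]
By freeness it has exactly $\dim\Gamma$ elements. It is thus nonempty, which proves transitivity. Taking $\varepsilon'=\varepsilon$ shows that $|H|=\dim\Gamma$.

Finally, each function $\iota(w)$ is constant on $H$. So the surjection $\FF\otimes\cP_n\to\gr C(H,\FF)$ kills the elements of $\cT_n$ of positive degree, and it factors through $\FF\otimes\Gamma$. The two algebras have the same dimension.
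\end{proof}

The next lemma can be extracted from Hewett's classification \cite{Hewett}, but the direct argument is short.

\begin{lem}\label{lem:groups}
One of the following holds:
\begin{enumerate}
\item $H$ is trivial;
\item $p=2$ and $H=\{\pm1\}$;
\item $p=2$, $n=2$, and $H$ is the quaternion group of order $8$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=p^n$, and let $\widetilde H$ be the stabilizer of $\varepsilon$ in $\cO^\times$. By the transitivity in Proposition~\ref{prop:H}, $\widetilde H$ maps onto $\FF_q^\times$, with kernel $H$. Hence $\widetilde H$ is finite and contains an element $\omega$ of order $q-1$, which normalizes $H$. Recall that a subfield of $D$ of degree $n$ over $\mathbb{Q}_p$ is its own centralizer. Since the abelian subgroups of $H$ lie in fields, they are cyclic. So $H$ is cyclic, or $p=2$ and $H$ is generalized quaternion.

Suppose that $H$ is cyclic. An automorphism of $H$ of order prime to $p$ has order dividing $p-1$, so $\omega^{p-1}$ centralizes $H$. The order of $\omega^{p-1}$ is $(q-1)/(p-1)\geq p^{n-1}$. Therefore $\mathbb{Q}_p(\omega^{p-1})$ is the unramified extension of degree $n$, and it contains $H$. Its roots of unity of $p$-power order are $\pm1$ if $p=2$, and $1$ otherwise.

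Suppose that $H$ is generalized quaternion. Then $\omega$ cannot centralize $H$, because $H$ is not abelian. The only generalized quaternion group with a nontrivial automorphism of odd order is the one of order $8$, and that automorphism has order $3$. So $|H|=8$, the number $q-1$ is divisible by $3$, and $\omega^3$ centralizes $H$. It follows that the degree of $\mathbb{Q}_2(\omega^3)$ is a proper divisor of $n$. Hence
\[
(2^n-1)/3\leq 2^{n/2}-1,
\]
which gives $n\leq2$. Since $3$ divides $2^n-1$, we have $n=2$.
\end{proof}

\begin{cor}\label{cor:three}
Either $B=E(J)$, or $p=2$ and $\Gamma=\Lambda(t_n)$, or $p=2$ and $B=\A(2)$.
\end{cor}

\begin{proof}
We apply Proposition~\ref{prop:H} to the cases of Lemma~\ref{lem:groups}. If $H$ is trivial, then $\Gamma=\Fp$.

Let $H=\{\pm1\}$. By (S1), $t_i(-1)=0$ for $0<i<n$ and $t_n(-1)\neq0$. So $t_n$ is nonzero in the two-dimensional algebra $\Gamma$, and $\Gamma=\Lambda(t_n)$.

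Let $H$ be quaternion and $n=2$. An element $g$ of order $4$ satisfies $(g-1)^2=-2g$, so $g-1$ is a uniformizer and $t_1(g)\neq0$. Thus the homomorphism $t_1$ has kernel $\{\pm 1\}$ on $H$ and takes four values there. It follows that $t_1^2$ is not a combination of $1$ and $t_1$ on $H$, so $f_1\geq2$. The function $t_2$ separates $1$ from $-1$. It is therefore not a polynomial in $t_1$ on $H$, so $f_2\geq1$. As $\dim\Gamma=8$, we conclude that $\Gamma=\Ft[t_1,t_2]/(t_1^4,t_2^2)$. Since $t_1=\tau_0^2$ and $t_2=\tau_1^2$ are nonzero, $J=\{0,1,2\}$. Hence
\[
B_*=\Ft[\zeta_1,\zeta_2,\zeta_3]/(\zeta_1^8,\zeta_2^4,\zeta_3^2)=\A(2)_* .\qedhere
\]
\end{proof}

\begin{ex}
For $\ko$ the stabilizer subgroup is $\{\pm1\}\subset\mathbb{Z}_2^\times$, and for $\tmf$ it is quaternion. This agrees with the equivalences $L_{K(1)}\ko\simeq E_1^{hC_2}$ and $L_{K(2)}\tmf\simeq E_2^{hG_{48}}$.
\end{ex}

If $\Gamma=\Lambda(t_n)$ and $n=1$, then $B=\A(1)$. For $n\geq2$ we obtain an infinite family of candidates which height $n$ does not exclude. To deal with them we use the following lemma. The second half of its proof is a profinite version of the argument for Chouinard's theorem \cite{Chouinard}.

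\begin{lem}\label{lem:vanish}
Let $p=2$ and $k\geq1$. Suppose that $f_i\leq k$ for all $i$ and that $t_k=0$ in $\Gamma$. If $N$ is a filtered $\bS_k$-module with $\gr N\cong\FF\otimes\cT_k$, then $H^s(\bS_k;N)=0$ for all large $s$.
\end{lem}

\begin{proof}
Let $c=-1\in\bS_k$. We first show that $N$ is free over $\FF[\langle c\rangle]$.

Put $\partial x=x\cdot c-x$, so that $\partial^2=0$. By (S1), $t_i(c)=0$ for $0<i<k$ and $t_k(c)\neq0$. Hence $\partial$ lowers the filtration by $|t_k|$. On $\gr N$ it induces a nonzero multiple of the operator $\delta$ which takes the coefficient of the monomial $t_k$ in the coaction. This operator is a derivation of $\cT_k$.

The kernel of $\cP_k\to\Gamma$ is generated by the elements of $\cT_k$ of positive degree, and it contains the indecomposable element $t_k$. So some $y\in\cT_k$ is congruent to $t_k$ modulo decomposables, and $\delta(y)=1$. If $\delta(x)=0$, then $x=\delta(yx)$. Induction on the filtration now gives $\ker\partial=\operatorname{im}\partial$, which means that $N$ is free over $\FF[\langle c\rangle]$.

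The group $U=1+4\cO$ has finite cohomological dimension \cite{Lazard}. For $K_0=\langle c\rangle\times U$ we therefore have
\[
H^s(K_0;N)=H^s(U;N^{\langle c\rangle})=0\quad\text{for large $s$.}
\]
Choose subgroups $K_0\subset K_1\subset\dots\subset K_r=\bS_k$, each of index $2$ in the next. Let $\chi\in H^1(K_{j+1};\Ft)$ have kernel $K_j$.

We claim that $\chi$ is nilpotent. The only involution in $D^\times$ is $c$, and $c\in K_j$. So the compact set $\{g^2:g\in K_{j+1}\setminus K_j\}$ does not contain $1$. It is thus disjoint from some open normal subgroup $V$ of $K_{j+1}$ contained in $K_j$. Then $\chi$ comes from the finite group $K_{j+1}/V$, where it vanishes on every elementary abelian subgroup. By Quillen's theorem \cite{Quillen}, a cohomology class of a finite group with this property is nilpotent.

Now use the exact sequence
\[
H^{s-1}(K_{j+1};N)\xrightarrow{\ \chi\ }H^s(K_{j+1};N)\longrightarrow H^s(K_j;N).
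\]
If the last term vanishes for large $s$, then multiplication by $\chi$ is surjective in all large degrees. Since $\chi$ is nilpotent, the middle term also vanishes for large $s$. The lemma follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop:C2}
If $p=2$ and $n\geq2$, then $\Gamma\neq\Lambda(t_n)$.
\end{prop}

\begin{proof}
Suppose that $\Gamma=\Lambda(t_n)$. Put $k=n-1\geq1$ and $q=2^k$. Since $\tau_k^2=t_n$ is nonzero in $B_*$, we have $k\in J$. Also $f_i\leq 1\leq k$ for all $i$. We will construct a module which contradicts Lemma~\ref{lem:vanish}.

We first compute $\gr W_k$. The classes $a_k$ and $a_n$ are $\Gamma$-primitive in $\Ft[a_k,a_n]$, because their degrees differ by $2^n<|t_n|$. By Lemma~\ref{lem:modI}, the Adams associated graded of $M/I_kM$ is $\cT[a_k,a_n]$. By \eqref{eq:vm}, the elements $v_k$, $v_n$ and $v_{n+i}$ act on it as
\[
a_k,\qquad a_n+\bar t_1^{\,q}a_k,\qquad \bar t_{i+1}^{\,q}a_k+\bar t_i^{\,2q}a_n .
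\]
The second of these is monic in $a_n$. So $L_0=M/(I_k,v_n)M$ has Adams associated graded $\cT[a_k]$. On $L_0$ the element $v_{n+i}$ acts as $v_ku_i$, where $u_i$ induces multiplication by
\[
\bar u_i=\bar t_{i+1}^{\,q}+\bar t_1^{\,q}\,\bar t_i^{\,2q}
\]
on $\cT$. The elements $z=\bar t_1^{\,q},\bar u_1,\bar u_2,\dots$ are polynomial generators of $\Ft[t_1^q,t_2^q,\dots]$, over which $\cT$ is free. The proof of Proposition~\ref{prop:grW}, with $v_k$ in place of $v_n$, now gives an isomorphism of $\cP_k$-comodule algebras
\[
\gr W_k\cong\FF\otimes\cT',\qquad\cT'=\cT/(\bar u_1,\bar u_2,\dots).
\]
The element $z$ is a primitive non-zero-divisor in $\cT'$, and $\cT'/z\cT'=\cT_k$.

By \eqref{eq:Tk} and change of rings,
\begin{equation}\label{eq:poly}
\Ext_{\cP_k}(\Ft,\cT_k)=\Ext_\Gamma(\Ft,\Ft)=\Ft[h],
\end{equation}
where $h^s$ has cohomological degree $s$ and internal degree $s|t_n|$. Apply the long exact sequence of $0\to \cT'\xrightarrow{z}\cT'\to\cT_k\to0$ and induct on $d$. We find that $\Ext^{1,d}_{\cP_k}(\Ft,\cT')=0$ for $d<|t_n|$. Since $|z|=2^n<|t_n|$, the class $z$ is a permanent cycle in the degree spectral sequence of $W_k$. So there is an $\bS_k$-invariant element $\tilde z\in W_k$ with symbol $z$.

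Put $N=W_k/W_k\tilde z$. This is a filtered $\bS_k$-module with $\gr N=\FF\otimes\cT_k$. Its degree spectral sequence starts with $\FF[h]$, by \eqref{eq:poly}. There are no differentials, because they would lower the internal degree. Hence $H^s(\bS_k;N)\neq0$ for all $s\geq 0$. But $t_k=0$ in $\Gamma$, so this contradicts Lemma~\ref{lem:vanish}.
\end{proof}

It remains to consider algebras which contain no Milnor primitive. At $p=2$ such an algebra is trivial. At odd primes we need a separate argument, which uses the type of a finitely presented spectrum in the sense of Mahowald and Rezk \cite{MR}.

\begin{prop}\label{prop:empty}
If $J$ is empty, then $B=\Fp$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:BP}, the mod $p$ Hurewicz map of $BP\wedge X$ is injective. So $BP\wedge X$ is a wedge of suspensions of $H\Fp$. Since $K(j)$ is a retract of $K(j)\wedge BP$, it follows that $K(j)\wedge X=0$ for $0\leq j<\infty$.

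We claim that $\pi_*X$ is finite. The finite $p$-local spectra $Y$ for which $\pi_*(X\wedge Y)$ is finite form a thick subcategory. It is nonzero, because Mitchell \cite{Mitchell} constructed nonzero finite complexes whose cohomology is free over $B$. By the thick subcategory theorem \cite{HS}, it consists of the spectra of type at least $m$, for some $m$.

Suppose that $m\geq1$. Take $Y$ of type $m-1$ and a $v_{m-1}$-self-map $v$ of $Y$ which is zero in mod $p$ homology. The image of $v$ in the homotopy of the ring spectrum $X\wedge DY\wedge Y$ has zero Hurewicz image in $K(j)$-homology for all $0\leq j\leq\infty$. By the nilpotence theorem \cite[Theorem~3]{HS} it is nilpotent. So $1_X\wedge v^e$ is null for some $e$, and $\pi_*(X\wedge Y)$ embeds in the finite group $\pi_*(X\wedge Y/v^e)$. This contradicts the choice of $m$. Hence $m=0$, which is the claim.

Let $\pi_dX$ be the top nonzero homotopy group, so that $d\geq0$. An element of order $p$ in it gives an essential map $\Sigma^dH\Fp\to X$. The Adams spectral sequence for such maps starts with
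\[
\Ext_\A(\A\mm B,\A)=\Ext_B(\Fp,\A).
\]
This is concentrated in filtration zero, because $\A$ is free, and hence injective, over the finite Hopf algebra $B$. So our map is nonzero in cohomology. The generator of $\A\mm B$ then goes to a nonzero element of $\A$ of degree $-d$ which is killed by the augmentation ideal of $B$. Thus $d=0$ and $B=\Fp$.
\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a finite sub-Hopf algebra of the mod $p$ Steenrod algebra. There is a bounded below ring spectrum $X$ with $H^*(X)\cong\A\mm B$ if and only if one of the following holds:
\begin{enumerate}
\item $B=E(J)$ for a finite, possibly empty, set $J$;
\item $p=2$ and $B=\A(1)$;
\item $p=2$ and $B=\A(2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $X$ exists. If $J$ is empty, we are in case (1) by Proposition~\ref{prop:empty}. If $B$ has height $0$, we are in case (1) by Lemma~\ref{lem:profile}. Otherwise Corollary~\ref{cor:three} applies. Its middle case requires $n=1$ by Proposition~\ref{prop:C2}, and then $B_*=\Ft[\zeta_1,\zeta_2]/(\zeta_1^4,\zeta_2^2)=\A(1)_*$.

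The converse is known. Cases (2) and (3) are realized by $\ko$ and $\tmf$. For (1), extend $v_1,v_2,\dots$ to a system of polynomial generators of $\pi_*MU_{(p)}$, and adjoin $v_0=p$. Take the quotient of $MU_{(p)}$ by all of these elements except the $v_j$ with $j\in J$. Its cohomology is $\A\mm E(J)$ \cite{BM}. It is a colimit of smash products over $MU_{(p)}$ of the modules $MU_{(p)}/x$, and each of these admits an associative algebra structure \cite{Angeltveit}. So it is a ring spectrum.
\end{proof}

\begin{rem}\label{rem:cyclic}
Let $X$ be a bounded below ring spectrum whose cohomology is a nonzero cyclic $\A$-module. Then $H^*(X)$ is the quotient of $\A$ by a left ideal which is also a coideal. Every such quotient is $\A\mm B$ for a sub-Hopf algebra $B$ (see \cite{Newman}, and \cite{Masuoka} for the version with signs). Since $\Tor_1^\A(\Fp,\A\mm B)=\Tor_1^B(\Fp,\Fp)$, this module is finitely presented exactly when $B$ is finitely generated, that is, finite. So Theorem~\ref{thm:main} applies to every bounded below ring spectrum with cyclic, finitely presented cohomology.
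\end{rem}

\section{Margolis homology and spectra without a multiplication}\label{sec:misc}

\subsection{$\PP_t^s$ Margolis homology of ring spectra}

\begin{cor}\label{cor:margolis}
Let $p=2$, and let $X$ be a bounded below ring spectrum with $H^*(X)\cong\A\mm B$ for a finite $B$. Suppose that $\MM(X,\PP_t^s)\neq0$ for some $0<s<t$. Then $\PP_t^s=\PP_2^1$ and $H^*(X)\cong H^*(\tmf)$. In particular, $\MM(X,\PP_t^s)$ is the group computed in \cite{BBT}.
\end{cor}

\begin{proof}
Suppose that $B\neq\A(2)$ or $(t,s)\neq(2,1)$. By the list in Theorem~\ref{thm:main}, the subalgebra $H_*(X)\subset\A_*$ contains $y=\zeta_t^{2^s}$. The action of $\PP_t^s$ is read off from the coaction of the quotient Hopf algebra $\Ft[\zeta_t]/(\zeta_t^{2^{s+1}})$ of $\A_*$. This coaction sends $y$ to $1\otimes y+\zeta_t^{2^s}\otimes1$. Hence
\[
(yx)\PP_t^s=x+y\cdot(x\PP_t^s)
\]
for all $x\in H_*(X)$, and every cycle is a boundary.
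\end{proof}

\subsection{Realization by arbitrary spectra}
Without a multiplication there is no stabilizer subgroup. However, the module $W_n$ is still available, and its size can be compared with that of $\Sigma_n$.

Let $K$ be an open subgroup of $\bS_n$ and $q=p^n$. For a discrete $\FF_q[K]$-module $N$ with $N^K$ finite dimensional, put
\[
\rho(N)=\lim_{j\to\infty}\frac{\dim N^{1+p^j\cO}}{[\bS_n:1+p^j\cO]} .
\]
We use a theorem of Harris \cite{Harris} (see also \cite{BLLS}): if $U$ is a uniform pro-$p$ group and $Y$ is a finitely generated $\Fp[[U]]$-module, then $\dim (Y_{U^{p^j}})/[U:U^{p^j}]$ converges to the rank of $Y$. Apply it to the Pontryagin dual of $N$ and to $U=1+p^a\cO$ for large $a$. We see that the limit $\rho(N)$ exists and is additive on short exact sequences.

\begin{lem}\label{lem:index}
Let $X$ be any spectrum realizing a finite $B$ with $J=\{0,\dots,n\}$ and $n\geq1$. Let $K\subset\bS_n$ be an open subgroup with $H^s(K;W_n)=0$ for large $s$. Then
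\[
\dim\Gamma\leq[\bS_n:K].
\]
\end{lem}

\begin{proof}
The filtered module $W_n$ is defined over $\FF_q$. Let $N=\FF_q\otimes_{BP_*}M$ be this form of it, so that $\gr N=\FF_q\otimes\cT_n$ by Proposition~\ref{prop:grW}. Put $V_m=1+\Pi^m\cO$, a normal subgroup of index $q^{m-1}$. By (S1), an element of $N$ is fixed by $V_m$ exactly when its coaction involves only $t_1,\dots,t_{m-1}$. We claim that for large $m$
\begin{equation}\label{eq:bounds}
\frac{q^{m-n-1}}{\dim\Gamma}\leq\dim N^{V_m}\leq\frac{q^{m-1}}{\dim\Gamma}.
\end{equation}

Let $\cP'\subset\cP_n$ be the sub-Hopf algebra generated by $t_1,\dots,t_{m-1}$. For large $m$ it maps onto $\Gamma$. The symbol of an element of $N^{V_m}$ lies in $\FF_q\otimes(\cP'\cap\cT_n)$, and $\cP'\cap\cT_n=\cP'\cotens_\Gamma\Fp$ has dimension $q^{m-1}/\dim\Gamma$. This proves the upper bound.

For the lower bound, note that $G_dN\subset N^{V_m}$ for $d=|t_m|-1$. The $q^{m-n-1}$ nonzero monomials of $\cP_n$ in $t_1,\dots,t_{m-n-1}$ have degree less than $2(q-1)p^{m-n}\leq|t_m|$. Since $\cP_n$ is free over $\cT_n$ of rank $\dim\Gamma$, we get $\dim G_dN\geq q^{m-n-1}/\dim\Gamma$.

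By \eqref{eq:bounds}, $0<\rho(N)\leq1/\dim\Gamma$. The minimal injective resolution of $N$ over $K$ has terms $C(K,\FF_q)\otimes H^s(K;N)$. The multiplicities are finite because $\FF_q[[K]]$ is Noetherian \cite{Lazard}, and the resolution has finite length by hypothesis. Since $\rho(C(K,\FF_q))=1/[\bS_n:K]$, the number $\rho(N)$ is a positive integer multiple of $1/[\bS_n:K]$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:plain}
Let $B$ be a finite realizable sub-Hopf algebra of height $n$ which properly contains $E(n)$.
\begin{enumerate}
\item The integer $p-1$ divides $n$.
\item If $p=2$, then $B$ contains $\PP_n^1$.
\item If $p=2$ and $n$ is odd, then $B$ is generated by $E(n)$ and $\PP_n^1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\dim\Gamma>1$, so $n\geq1$ by Lemma~\ref{lem:profile}. By Lemma~\ref{lem:index}, the group $H^s(\bS_n;W_n)$ is nonzero for infinitely many $s$. Recall that a torsion-free open subgroup of $\bS_n$ has finite cohomological dimension \cite{Lazard}, \cite{Serre}.

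If $p-1$ does not divide $n$, then $\bS_n$ is torsion-free. This proves (1).

Let $p=2$. If $\PP_n^1\notin B$, then $t_n=0$ in $\Gamma$. Lemma~\ref{lem:vanish}, whose proof uses no ring spectrum, then applies to $W_n$ and gives a contradiction. This proves (2).

If $n$ is odd, the reduced norm of $-1$ is $-1$. The elements of $\bS_n$ whose reduced norm is $1$ modulo $4$ thus form a subgroup of index $2$ without involutions. This subgroup is torsion-free, so $\dim\Gamma=2$ by Lemma~\ref{lem:index}. By (2) we have $\Gamma=\Lambda(t_n)$, which proves (3).
\end{proof}

\begin{ex}
Let $p=2$. Four finite sub-Hopf algebras of height $2$ properly contain $E(2)$. Their even parts are
\[
\Lambda(t_1),\qquad\Lambda(t_2),\qquad\Lambda(t_1,t_2),\qquad\Ft[t_1,t_2]/(t_1^4,t_2^2).
\]
The first algebra does not contain $\PP_2^1$, so it is not realizable by Theorem~\ref{thm:plain}. The other three are realized by $\tmf\wedge C\eta\wedge C\nu$, by $\tmf\wedge C\nu$ and by $\tmf$. Thus condition (2) is also sufficient at height $2$. By Theorem~\ref{thm:main}, only the last of these three spectra admits a homotopy associative unital multiplication.
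\end{ex}

\begin{rem}
At height $3$, Theorem~\ref{thm:plain} excludes both $\A(3)$ and the algebra considered in \cite{Isaksen}, with no assumption on a multiplication. We do not know whether the algebra generated by $E(n)$ and $\PP_n^1$ is realizable for $n\geq3$. By Theorem~\ref{thm:main}, a realization cannot be a ring spectrum.
\end{rem}

\end{document}
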